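\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[An Infinite Cascade for the Majda-Biello System]{An Infinite Energy Cascade for the Majda-Biello System on the Torus}
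\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Majda-Biello system of coupled KdV-type equations on the torus, with no forcing or damping. For a dense set of coupling parameters in $(\frac34,1)$ and every $\frac74<s\le2$, we construct a global solution which starts arbitrarily close to a constant state in $H^s$ and whose $H^s$ norm tends to infinity. In the energy space, this solution converges to a free Airy wave which does not belong to $H^s$. This gives a positive answer, for the Majda-Biello system, to Bourgain's question on the existence of unbounded Sobolev orbits.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the long-time behavior of the Majda-Biello system
\begin{equation}\label{MB}
\begin{cases}
u_t+u_{xxx}+\frac12(v^2)_x=0,\qquad x\in\T=\R/2\pi\Z,\\
v_t+\alpha v_{xxx}+(uv)_x=0 .
\end{cases}
\end{equation}
It was derived in \cite{MB} to describe the interaction of a barotropic Rossby wave $u$ with an equatorial baroclinic wave $v$. In the physical cases, $\alpha$ lies between $0.89$ and $0.99$. The flow preserves the means of $u$ and $v$, as well as
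\[ \int u^2+v^2\,dx\qquad\text{and}\qquad\int u_x^2+\alpha v_x^2-uv^2\,dx . \]
Solutions are therefore bounded in $H^1$. For the KdV equation, further conservation laws bound all higher norms. No such laws are available for \eqref{MB}; see \cite{Vod}.

The Cauchy problem is well understood. Oh \cite{Oh,Oh2} showed that it is governed by the arithmetic of $\alpha$. Wang and Yang treated data with nonzero mean \cite{WY1} and brought the global theory down to the local threshold \cite{WY2}. The dynamics were studied by Compaan \cite{Com}. For almost every $\alpha\in(0,1)$ and $u$ of mean zero, that paper proves nonlinear smoothing, polynomial upper bounds for the $H^s$ norms, and the existence of a global attractor when damping and forcing are added. These results leave open whether the higher norms of the undamped system grow at all.

This is an instance of a question of Bourgain \cite{Bou}: can a solution of a Hamiltonian dispersive equation on a compact domain be unbounded in $H^s$? Arbitrarily large finite growth was found for the cubic Schr\"odinger equation on $\T^2$ in \cite{CKSTT}, and for a fractional quasilinear equation on $\T$ in \cite{MM}. Unbounded orbits are known for resonant models \cite{Ha,GG} and on waveguides \cite{HPTV}. Recently Chen constructed them for the half-wave equation on $\T$ \cite{Ch1} and for the cubic Schr\"odinger equation on $\T^2$ \cite{Ch2}. For \eqref{MB} we know of no earlier result on either finite or infinite growth.

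We prove that \eqref{MB} has solutions whose $H^s$ norm tends to infinity. When $v=0$, the system reduces to the Airy equation. We show that a solution which converges to an Airy wave can be perturbed slightly, at a very high frequency $N$, so that it converges to an Airy wave of much larger norm. We then iterate. This outer scheme is that of \cite{Ch2}, which also uses an invariant family of periodic solutions, a transfer along a binary tree controlled on a half-line, and a correction restoring the decaying part of the previous stage. The use of a finite resonant model goes back to \cite{CKSTT}.

Three obstacles are specific to \eqref{MB}. First, the relevant resonances act at the slow rate $N^{-2s-1}$, while the wave left by the earlier stages detunes them by $N^{-3}$. We cancel this detuning by giving $u$ a suitable mean. The resonances then lie on a hyperboloid, and we work along its integer lines. Second, the resonant system detunes itself. We control it with auxiliary low-frequency resonances, which cost almost nothing in $H^s$ and switch the main interactions on one at a time. Third, the linearized flow may have Jordan blocks at low frequencies, and near-resonant triads produce terms $N$ times faster than the transfer. We solve the equation in a complex sector of slow time, where oscillation becomes damping; such domains are familiar from the study of separatrix splitting, as in \cite{GGSZ}. The fast terms are absorbed by a weight of Cauchy-Kovalevskaya type \cite{Ni}.

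\subsection{Notation}

We write $u_k$ for Fourier coefficients, $e_k=e^{ikx}$, and $\lb k\rb=(1+k^2)^{1/2}$. The $H^r$ norm of a function or a pair is $\|\cdot\|_r$. The symbols $\lesssim$ and $\approx$ have their usual meaning, and $c,C$ are positive constants which may change from line to line.

Operators on mean-zero functions are identified with matrices indexed by $\Z\setminus\{0\}$. The norms
\[ |A|_\Lambda=\sum_j e^{\Lambda|j|}\sup_k|A_{k+j,k}|,\qquad \Lambda\ge0, \]
are algebra norms. We say that $A$ has \emph{order} $r$ if $|A\lb k\rb^{-r}|_\Lambda<\infty$ for every $\Lambda$. If $A$ has negative order and $I+A$ is invertible on $\ell^1$, then $(I+A)^{-1}-I$ has the same order. To see this, split $A$ into a finite matrix and a matrix of small norm. An operator is \emph{real} if it preserves real-valued functions.

\section{Statement of Results}

\subsection{Background}

Suppose $u$ has mean $m$ and $v$ has mean zero. Replacing $u$ by $m+u$ gives
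\begin{equation}\label{MBm}
u_t+u_{xxx}+\tfrac12(v^2)_x=0,\qquad v_t+\alpha v_{xxx}+mv_x+(uv)_x=0
\end{equation}
for mean-zero functions. The linear frequencies are $k^3$ for $u$ and $\omega(k)=\alpha k^3-mk$ for $v$.

\begin{thm}[{\cite[Theorem 1.4]{WY1}}]
For $\alpha\in(0,1)$, $m\ne0$ and $r\ge1$, the system \eqref{MBm} is locally well-posed in $H^r\times H^r$, with an analytic solution map.
\end{thm}

The proof is a contraction in Bourgain spaces. Since the weight $1+\vartheta\lb k\rb^{s-1}$ is subadditive up to a constant, the bilinear estimates for $r=1$ give persistence of regularity in the usual way. With the conservation laws, this shows that the flow is global in $H^s$ for $s\geq 1$. It also shows that, for bounded times, the flow map and its first two derivatives are bounded on bounded sets in the norm
\begin{equation}\label{tame}
\|\cdot\|_1+\vartheta\|\cdot\|_s,\qquad\text{uniformly in }0\le\vartheta\le1 .
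\end{equation}

Let $\gamma$ be the positive root of $3\alpha\gamma(1+\gamma)=1-\alpha$. To leading order, a $u$-frequency $p$ and $v$-frequencies $k,l$ with $p+k+l=0$ are resonant when $k/p\in\{\gamma,-1-\gamma\}$. For two $u$-frequencies $p,q$ and two $v$-frequencies $k,l$ with $p+q+k+l=0$, we have
\begin{equation}\label{four}
p^3+q^3+\omega(k)+\omega(l)=(p+q)(Q+m),
\end{equation}
where
\[ 4Q=(1-\alpha)(p+q)^2+3(p-q)^2-3\alpha(k-l)^2 . \]

\begin{definition}
Let $\mathcal A$ be the set of $\alpha\in(\frac34,1)$ of the form $\xi^2+3\eta^2$, with $\xi,\eta\in\Q$, for which $\gamma$ is irrational.
\end{definition}

Irrationality of $\gamma$ means that $(4-\alpha)/(3\alpha)$ is not a rational square. The set $\mathcal A$ is dense in $(\frac34,1)$, since it contains every $(3i/j)^2$ in that interval with $i,j\in\Z$ and $3\nmid j$. It also contains $0.91$ and $0.97$.

For $\alpha\in\mathcal A$, the form $Q$ has the rational zero $(p+q,\,p-q,\,k-l)=(3\eta,\,\alpha-\xi,\,\xi-1)$. Let $\mathbf n^0\in\Z^4$ be a nonzero multiple of it. As $Q$ has signature $(2,1)$ on the hyperplane $p+q+k+l=0$, there is an integer vector $\boldsymbol\beta^0$ in this hyperplane which is $Q$-orthogonal to $\mathbf n^0$ and has $Q(\boldsymbol\beta^0)>1$. We fix
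\begin{equation}\label{defm}
m=-Q(\boldsymbol\beta^0)<-1 .
\end{equation}
The whole line $N\mathbf n^0+\boldsymbol\beta^0$ then lies on the hyperboloid $Q+m=0$.

\subsection{Growth of Sobolev Norms}

\begin{thm}\label{main}
Let $\alpha\in\mathcal A$, let $m$ be as in \eqref{defm}, and let $\frac74<s\le2$. For every $\epsilon>0$ there are real data with $\|(u_0-m,v_0)\|_s<\epsilon$ such that the global solution of \eqref{MB} satisfies
\[ \lim_{t\to+\infty}\|u(t)\|_s=\infty . \]
Moreover, there is $u_+\in H^1\setminus H^s$ such that
\[ \|u(t)-e^{-t\p_x^3}u_+\|_1+\|v(t)\|_1\to0\qquad\text{as }t\to+\infty . \]
\end{thm}

\begin{remark}
In particular, no conserved quantity controls the $H^2$ norm for these $\alpha$. The nonlinear part $u(t)-e^{-t\p_x^3}u_0$, which is the object of smoothing estimates, is unbounded in time even at the regularity of the data.
\end{remark}

\begin{remark}
The proof uses both the arithmetic of $\alpha$ and the nonzero mean. It gives no growth rate. It does not treat almost every $\alpha$, mean-zero $u$, or $C^\infty$ data.
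\end{remark}

From now on $\alpha$, $m$ and $s$ are fixed as in the theorem, and we work with \eqref{MBm}.

\section{Proof of Theorem \ref{main}}

Let $U$ be a real mean-zero trigonometric polynomial and $U(t)=e^{-t\p_x^3}U$. Then $(U(t),0)$ solves \eqref{MBm}. The linearized $v$-equation is
\[ \cL_Uz:=z_t+\alpha z_{xxx}+\big((m+U(t))z\big)_x=0 . \]
Fix $T_0\in4\pi\mathbb N$ with $T_0\omega(k)\in2\pi\Z$ for all $k$. Let $M_U$ be the time-$T_0$ map of this equation. In Section \ref{WKB} we show that $U$ shifts the frequency $\omega(k)$ by a formal series $A_3(U)k^{-3}+A_5(U)k^{-5}+\cdots$. Its coefficients are polynomials in the $U_p$, and
\begin{equation}\label{A3}
A_3(U)=\frac{2}{9\alpha^2}\sum_{p>0}Y_p|U_p|^2,\qquad Y_p=(1-\alpha)p^2+m .
\end{equation}
Since $Y_1<0$, this form is indefinite.

\begin{definition}
The polynomial $U$ is \emph{regular} if $A_3(U)=0$, $A_5(U)\ne0$, the Fourier coefficient $U_1$ is nonzero, and $1$ is not an eigenvalue of $M_U$. A solution is \emph{attached} to $U$ if its difference from $(U(t),0)$ decays exponentially in $H^s$ as $t\to+\infty$.
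\end{definition}

We need three propositions. The first two are proved in Section \ref{linear}, and the third in Sections \ref{model} and \ref{transferproof}. Below, $E$ denotes the space of real mean-zero trigonometric polynomials with spectrum in a given finite symmetric set.

\begin{prop}\label{reduce}
Let $U\in E$ be regular and $n\in\mathbb N$. For $\tilde U\in E$ near $U$, there are real $T_0$-periodic operators $T(t)$, $\cR(t)$ and a real operator $H=B\oplus\operatorname{diag}(i\lambda_k)_{|k|>K_0}$ such that
\[ \cL_{\tilde U}\,Te^{it\omega}=Te^{it\omega}(\p_t-H-\cR). \]
The cutoff $K_0$ can be taken as large as we wish. The following hold uniformly in $\tilde U$.
\begin{enumerate}[(a)]
\item The operators $T^{\pm1}-I$ have order $-1$, and $\cR$ has order $-n$ with norms $O(\|\tilde U-U\|_0)$. The same is true of their first $n$ time derivatives.
\item The finite matrix $B$ is independent of $\tilde U$ and has no eigenvalue in $(2\pi i/T_0)\Z$. The $\lambda_k$ are real, and $\lambda_k=A_3(\tilde U)k^{-3}+A_5(\tilde U)k^{-5}+O(|k|^{-7})$.
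\item Let $w=e^{i(px+p^3t)}$ with $p\ne0$. The functions $k\int w|Te_k|^2dx$ and $(T^{-1}\p_xwT)_{kk}$, and their first $n$ time derivatives, are $O(|k|^{-1}e^{-\Lambda|p|})$ for every $\Lambda$. The time averages of these two functions are $O(|k|^{-3}e^{-\Lambda|p|})$.
\end{enumerate}
\end{prop}

\begin{prop}\label{dense}
There are regular polynomials of arbitrarily small $H^s$ norm. If $E$ contains a regular polynomial, then the regular polynomials are dense in $E\cap\{A_3=0\}$.
\end{prop}

\begin{prop}\label{transfer}
Let $U$ be regular and $0<\epsilon<K$. Along a sequence $N\to\infty$ there are times $t_N\to\infty$, regular polynomials $U'_N$ with $\|U_N'-U\|_s>K$, and solutions $(U(t),0)+\eta_N(t)$ attached to $U_N'$, such that
\[ \sup_{t\ge0}\|\eta_N\|_1\to0,\qquad\sup_{t\ge0}\|\eta_N\|_s\lesssim1,\qquad\sup_{0\le t\le t_N}\|\eta_N\|_s<\epsilon . \]
\end{prop}

The solutions in Proposition \ref{transfer} start near the Airy wave itself. The next lemma lets them start near any solution attached to it.

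\begin{lem}\label{glue}
Let $X$ be a solution attached to a regular $U$, and let $\epsilon,K>0$. There is a solution $X'$, attached to a regular $U'$ with $\|U'\|_s>K$, such that
\[ \|X'(0)-X(0)\|_s+\sup_{t\ge0}\|X'(t)-X(t)\|_1<\epsilon . \]
\end{lem}

\begin{proof}
Let $\Psi$ be the time-$T_0$ map of \eqref{MBm}. Put $X_*=(U,0)$ and $h_n^0=X(nT_0)-X_*$. For small $\delta>0$, set
\[ \|h\|_{(n)}=\|h\|_1+e^{-\delta n}\|h\|_s,\qquad\|(h_n)\|_{\mathcal X}=\sup_{n\ge0}e^{2\delta n}\|h_n\|_{(n)} . \]
By Proposition \ref{reduce}, $D\Psi(X_*)=I\oplus M_U$ is conjugate, in both $H^1$ and $H^s$, to the direct sum of a finite matrix and an isometry. Take $\delta$ so small that $h^0\in\mathcal X$ and no eigenvalue has modulus in $[e^{-2\delta},1)$.

The map $h\mapsto(h_{n+1}-D\Psi(X_*)h_n)$ then has a bounded right inverse on $\mathcal X$: sum forward on the finite-dimensional stable space, and backward from infinity on its complement. The same holds with $D\Psi(X_*+h_n^0)$ in place of $D\Psi(X_*)$. This follows by perturbation for large $n$, and by invertibility of $D\Psi$ for the remaining $n$.

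Take $\eta_N$ from Proposition \ref{transfer}, with $K+\|U\|_s$ in place of $K$, and put $\eta_n=\eta_N(nT_0)$. Choosing first the $\epsilon$ of that proposition and then $N$, we can make $\sup_n\|\eta_n\|_{(n)}$ as small as we wish. By \eqref{tame} and the contraction principle, the equation
\[ h_{n+1}=\Psi(X_*+\eta_n+h_n)-\Psi(X_*+\eta_n) \]
has a solution $h$ as close to $h^0$ in $\mathcal X$ as we wish. Then $X'(nT_0)=X_*+\eta_n+h_n$ defines the required solution. Intermediate times are controlled by \eqref{tame}.
\end{proof}

We now prove Theorem \ref{main}. Start with the Airy solution $X^{(0)}$ given by a regular $U^{(0)}$ with $\|U^{(0)}\|_s<\epsilon/2$. Suppose $X^{(j)}$ is attached to a regular $U^{(j)}$ with $\|U^{(j)}\|_s\ge j$. Let $R_j$ be the largest value of $\lb k\rb$ on the spectra of $U^{(0)},\dots,U^{(j)}$. Lemma \ref{glue} gives $X^{(j+1)}$ and $U^{(j+1)}$ with $\|U^{(j+1)}\|_s\geq j+1$ and
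\[ \|X^{(j+1)}(0)-X^{(j)}(0)\|_s+\sup_{t\ge0}\|X^{(j+1)}-X^{(j)}\|_1\le2^{-j-2}\epsilon R_j^{1-s}. \]
The data converge in $H^s$ to a datum of norm less than $\epsilon$. Its solution $X=(u,v)$ satisfies $\sup_t\|X-X^{(j)}\|_1\le\epsilon R_j^{1-s}$. Projecting onto $\lb k\rb\le R_j$ gives
\[ \liminf_{t\to\infty}\|u(t)\|_s\ge j-\epsilon\qquad\text{for every }j . \]
The $U^{(j)}$ converge in $H^1$ to some $U^{(\infty)}$ with $\|U^{(\infty)}-U^{(j)}\|_1\le\epsilon R_j^{1-s}$. Hence $U^{(\infty)}\notin H^s$, and $X(t)-(U^{(\infty)}(t),0)\to0$ in $H^1$. Adding back the mean completes the proof. \qed

\section{Proofs of the Linear Results}\label{linear}

\subsection{Formal Solutions}\label{WKB}

We first reduce $\cL_U$ to constant coefficients up to a smoothing error; compare \cite{BBM}. Put $\varkappa=ik$. The function $\exp(ikx+i(\omega(k)+\lambda)t+g)$ is annihilated by $\cL_U$ if
\[ i\lambda+g_t+\alpha\big(3\varkappa^2g_x+3\varkappa g_x^2+g_x^3+3(\varkappa+g_x)g_{xx}+g_{xxx}\big)+(m+U)g_x+\varkappa U+U_x=0 . \]
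We solve this with formal series $g=\sum_{j\ge1}g_j(x,t)\varkappa^{-j}$ and $i\lambda=\sum_{j\geq1} c_j\varkappa^{-j}$. The part of the equation with zero $x$-mean determines $g_x$ recursively. The $x$-mean then determines $\lambda$ and, up to a constant which we set to zero, the $x$-mean of $g$. The $g_j$ are real trigonometric polynomials and the $c_j$ are real. Both depend polynomially on $U$.

The equation $\cL_Uz=0$ conserves $\sum|z_k|^2/k$. Hence $\lambda$ is real to all orders, and so contains only odd powers of $1/k$.

By induction, the part of $g_x$ of degree $d$ in $U$ is $O(|k|^{1-2d})$. Since $-i\lambda$ is the space-time mean of $3\alpha\varkappa g_x^2+\alpha g_x^3+Ug_x$, its part of degree $d$ is $O(|k|^{3-2d})$. This is $O(|k|^{-5})$ for $d\ge4$. The part of degree three vanishes, because three vectors $(p,p^3)$ with $p\ne0$ never sum to zero. The quadratic part is given by second-order perturbation theory:
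\begin{equation}\label{lam2}
\lambda_k^{(2)}=-k\sum_{p\ne0}\frac{(k+p)|U_p|^2}{\omega(k+p)-\omega(k)-p^3}
=2k\sum_{p>0}\frac{Y_p|U_p|^2}{(3\alpha k^2-Y_p)^2-9\alpha^2k^2p^2}.
\end{equation}
This proves \eqref{A3}.

Truncate the series for $\lambda$ and $e^g$ at a high order. Let $T_1e_k=e^ge_k$ for large $|k|$, and $T_1e_k=e_k$ otherwise. Then $T_1^{\pm1}-I$ have order $-1$, and
\begin{equation}\label{T1}
T_1^{-1}\cL_UT_1=\p_t-i\omega-i\lambda+\cR_1(t).
\end{equation}
Here $\cR_1$ is smooth in $t$ and has order $-n_0$, with $n_0$ as large as we wish. The construction is locally holomorphic in $U$.

\subsection{Proof of Proposition \ref{reduce}}

Let $V(t)$ be the propagator of \eqref{T1} for the regular polynomial $U$. Then $V(t)-e^{it(\omega+\lambda)}$ has order $-n_0$. Write $V(T_0)-I=D+F$, where $F$ has order $-n_0$ and $D$ is diagonal, with nonzero entries $\delta_k$ equal to $e^{iT_0\lambda_k}-1$ for large $|k|$. Since $A_3(U)=0\ne A_5(U)$, we have $|\delta_k|\approx|k|^{-5}$. For large $|k|$ the other entries are at distance $\gtrsim|k|^{-6}$ from $\delta_k$. Since $1$ is not an eigenvalue of $M_U$, the operator $I+D^{-1}F$ is invertible.

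Delete the $k$th row and column of $F$, which changes it by $O(|k|^{-n_0})$. Let $|\zeta-\delta_k|\le c|k|^{-6}$. On the complement of $e_k$, the difference between $(D-\zeta)^{-1}F$ and $D^{-1}F$ tends to zero in each norm $|\cdot|_\Lambda$ as $|k|\to\infty$. So the modified operator has only the eigenvalue $\delta_k$ in this disc, and its resolvent is $O(k^6)$ on the boundary.

It follows that $D+F$ has a simple eigenvalue $\delta_k+O(|k|^{6-n_0})$. Its Riesz projection $\Pi_k$ differs from the coordinate projection $\Pi_k^0$ by $O(|k|^{6-n_0})$ in each $|\cdot|_\Lambda$. The corresponding eigenvalue of $M_U$ has modulus one, since the conserved form $\sum|z_k|^2/k$ is nonzero on its eigenvector. Correct $\lambda_k$ by $O(|k|^{6-n_0})$ so that this eigenvalue is $e^{iT_0\lambda_k}$.

With sums over $|k|>K_0$, put
\[ S=\sum\Pi_k\Pi_k^0+\Big(I-\sum\Pi_k\Big)\Big(I-\sum\Pi_k^0\Big). \]
For large $K_0$, the operator $S$ is invertible and $S-I$ has order $8-n_0$. Also $S^{-1}V(T_0)S$ is the direct sum of a finite block and $\operatorname{diag}(e^{iT_0\lambda_k})$. The block is the square of a real invertible matrix, because \eqref{T1} has period $T_0/2$. So it equals $e^{T_0B}$ with $B$ real. This defines $H$ for $\tilde U=U$.

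The operator $T_2=V(t)Se^{-tH}e^{-it\omega}$ is periodic. The difference $T_2-I$ has order $8-n_0$, and each time derivative costs three orders. For $\tilde U$ near $U$, take $T=T_1T_2$, with $T_1$ constructed from $\tilde U$. Add to $\lambda_k$ the change in the truncated series from $U$ to $\tilde U$. For large $n_0$ this gives (a) and (b).

For (c), both functions have expansions in powers of $1/k$. Each term involves finitely many $p$, and the remainders decay like $e^{-\Lambda|p|}$. So we may fix $p$ and replace $T$ by $T_1$. Modulo order $-2$ we have $T_1=I+g_1\p_x^{-1}$, with $g_1$ real. Hence $|T_1e_k|^2=1+O(k^{-2})$, and $T_1^{-1}\p_xwT_1-\p_xw$ has order $-1$. This gives the first bound.

For the averages, let $\phi=e^{it\omega(k)}T_1e_k$, so that $(\cL_{\tilde U}+i\lambda)\phi$ vanishes to high order in $1/k$. Differentiating in $\tilde U$ in the direction $w$ gives, to high order,
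\[ (\cL_{\tilde U}+i\lambda)\phi'+i\lambda'\phi+\p_x(w\phi)=0,\qquad\lambda'=O(|k|^{-3}). \]
Both $\psi=\p_x^{-1}\phi$ and $\psi=e^{it\omega(k)}(T_1^{-1})^*e_k$ solve the adjoint equation to high order. Pairing in space and time gives $\lb\p_x(w\phi),\psi\rb=-i\lambda'\lb\phi,\psi\rb$, up to a negligible error. The last pairing is $O(|k|^{-1})$ for the first choice of $\psi$ and $O(1)$ for the second. These are the two required bounds. \qed

\subsection{Proof of Proposition \ref{dense}}

We use an elementary case of Hilbert's irreducibility theorem:
\begin{equation}\label{Hilbert}
\parbox{0.82\textwidth}{if $f\in\Q[X]$ has degree at most two and is not a square in $\Q[X]$, then $f(N)$ is a rational square only for a set of integers $N$ of density zero.}
\end{equation}
By \eqref{T1}, on the complex cone $\{A_3=0\}$ the operator $k^5(M_U-I)$ is bounded on $\ell^1$ and holomorphic in $U$. It equals $iT_0A_5(U)I$ plus a compact operator.

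Take $U=\sqrt{Y_P}\cos x+\sqrt{-Y_1}\cos Px$ with $P$ large, so that $A_3(U)=0$. Since $m<-1$, no resonant triad has $p=\pm1$, and $Q+m\neq0$ when $p=q=\pm1$. We choose $P$ so that none of the equations
\begin{gather*}
3\alpha j^2=(4-\alpha)P^2+4m,\qquad 3\alpha j^2=(1-\alpha)(P\pm1)^2+3(P\mp1)^2+4m,\\
3\alpha j^2=4(1-\alpha)P^2+4m,\qquad 3\alpha(2+\alpha)j^2=(1-\alpha)(Y_1+Y_P)
\end{gather*}
has an integer solution $j$. This is possible by \eqref{Hilbert}. The first equation describes resonant triads with $p=\pm P$. The next two describe the zeros of $Q+m$ with $\pm(p,q)=(P,1)$, $(P,-1)$ or $(P,P)$. The last describes the zeros of \eqref{lam2}. The Duhamel expansion therefore gives
\[ k^5(M_{\epsilon U}-I)=iT_0\epsilon^2\operatorname{diag}(k^5\lambda_k^{(2)})+O(\epsilon^3). \]
By \eqref{lam2}, the diagonal entries are nonzero and have a nonzero limit. So $\epsilon U$ is regular for small $\epsilon\ne0$.

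Now suppose $E$ contains a regular polynomial. In the complexification of $E$, the set $\{A_3=0,\ U_1U_{-1}A_5\ne0\}$ is a connected manifold, since it is Zariski open in the smooth part of an irreducible quadric. By the analytic Fredholm theorem, $k^5(M_U-I)$ is invertible there outside a proper analytic subset. The real points with $U_1\ne0$ are dense in the real cone and form a totally real submanifold of full dimension. Neither that analytic subset nor $\{A_5=0\}$ can contain an open piece of it. \qed

\section{The Resonant Model}\label{model}

\subsection{Definition of the Model}

A \emph{mode} $i$ has a type, $u$ or $v$, a frequency $\kappa_i>0$, an amplitude $b_i\in\mathbb C$ and an action $I_i=|b_i|^2$. Taken with a minus sign, it has frequency $-\kappa_i$ and amplitude $\bar b_i$. A \emph{quartet} consists of two $u$-modes and two $v$-modes, all distinct, with signed frequencies satisfying $p+q+k+l=Q=0$.

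A \emph{forest} is a finite set of modes with a list of quartets, in which each quartet joins four different connected components formed by the earlier ones. Its frequencies are locally parametrized by one point of the conic $Q=0$ for each quartet and one scale for each component. No ratio $\kappa_i/\kappa_j$ with $i\ne j$ is locally constant in these parameters. So, after a small perturbation, no such ratio equals $1$, $\gamma$, $1+\gamma$ or $(1+\gamma)/\gamma$. We always assume this.

At high frequency, free waves $u_p,v_k$ force the $v$-wave $G(p,k)u_pv_k$, and distinct free waves $v_k,v_l$ force the $u$-wave $G'(k,l)v_kv_l$, where
\[ G(p,k)=\frac{p+k}{p\,\big(3\alpha k(p+k)-(1-\alpha)p^2\big)},\qquad G'(k,l)=\frac1{(1-\alpha)(k+l)^2+3\alpha kl}. \]
Substitute these into the nonlinearity, and divide each Fourier coefficient by the square root of its frequency. The trivial resonances and the listed quartets then give $\dot b_i=i\,\p\cH/\p\bar b_i$, with
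\begin{equation}\label{Ham}
\cH=\sum_{i\text{ of type }v}\mu_iI_i+\frac12\sum_{i,j}C_{ij}I_iI_j+2\sum_{\text{quartets}}g\operatorname{Re}(b_pb_qb_kb_l).
\end{equation}
We have added real \emph{shifts} $\mu_i$, which are free parameters for now. The other coefficients are
\begin{gather*}
g=-\sqrt{|pqkl|}\,\big(G(p,k)+G(q,k)\big),\\
C(u_p,v_k)=-pk\big(G(p,k)+G(-p,k)\big)=\frac{2(1-\alpha)p^3k}{(3\alpha k^2-(1-\alpha)p^2)^2-9\alpha^2k^2p^2},\\
C(v_k,v_l)=-kl\big(G'(k,l)+G'(k,-l)\big)\ \ (k\ne l),\qquad C(v_k,v_k)=-\frac1{2(4-\alpha)},
\end{gather*}
and $C(u_p,u_q)=0$. They are homogeneous of degree zero in the frequencies. Every point at which all $v$-amplitudes vanish is an equilibrium, which we call a \emph{$u$-state}. The $H^s$ norm corresponds to the weight
\[ \cW(b)=\sum_i\kappa_i^{\sigma}I_i,\qquad\sigma=2s+1>4 . \]

Consider three signed modes, with repetitions allowed, which are not all of type $u$. Complete them with a fourth wave so that the frequencies sum to zero and the number of $v$'s is even. Call the triple resonant if $\sum_u\kappa^3+\alpha\sum_v\kappa^3=0$ for these four waves. A forest is \emph{generic} if every resonant triple contains a mode together with its opposite, or is part of a listed quartet up to an overall sign.

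\begin{prop}\label{toy}
Let $0<\epsilon<K$ and $A\in\R$. There are a generic forest and a solution $b(\tau)$, $\tau\ge0$, of its model with the following properties.
\begin{enumerate}[(a)]
\item The solution converges exponentially to a $u$-state $b^\infty$, with $\cW(b(0))<\epsilon$ and $\cW(b^\infty)>K$.
\item The shifts are $\mu_i=A\kappa_i^{-5}-\frac{2(1-\alpha)}{9\alpha^2}\kappa_i^{-3}\sum_j\kappa_j^3|b_j^\infty|^2$.
\item There are $h>0$ and integers $n_i,\beta_i$, with $\kappa_i=n_i/h$, such that for every $N$ the frequencies $k_i=n_iN+\beta_i$ satisfy $p+q+k+l=Q+m=0$ on each quartet.
\end{enumerate}
\end{prop}

We construct the solution backward in time. A \emph{trajectory} is a solution on an interval $(-\infty,t_1]$ which converges exponentially to a $u$-state as $t\to-\infty$. A $u$-mode belonging to no quartet only adds constants to the shifts. So it can be adjoined to a trajectory with any action. An empty $v$-mode can also be adjoined.

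\begin{lem}\label{persist}
Let $b$ be a trajectory and let $\nu>0$ be small. Add to the vector field a time-dependent term which is $O(\delta)$ in $C^1$ near the trajectory and $O(\delta e^{\nu t})$ at its limit. For small $\delta$, the new equation has a solution $b+O(\delta e^{\nu t})$, with Lipschitz dependence on the perturbation.
\end{lem}

\begin{proof}
Take $\nu$ below the convergence rate of $b$ and below every positive real part of an eigenvalue at the limit. The linearization at the limit has a bounded right inverse on functions which are $O(e^{\nu t})$. So does the linearization along $b$: argue by perturbation near $-\infty$, and then solve up to $t_1$. Now apply the contraction principle.
\end{proof}

\subsection{Switches}

Put $F=\sum_uI_i/\kappa_i-\sum_vI_i/\kappa_i$. The next lemma turns on a multiple of $F$ at a prescribed time, at almost no cost in $\cW$.

\begin{lem}\label{switch}
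Take a trajectory on $(-\infty,0]$ and continue it on $[0,t_1]$ with the Hamiltonian $\cH+\Omega F$, where $\Omega,t_1>0$. For small $\eta$ one can adjoin a disjoint quartet, with frequencies $\approx\eta$, and choose shifts so that the enlarged model has a trajectory with the following properties. Its old components converge uniformly to the given curve as $\eta\to0$. The new actions are at most $R\approx\Omega/\eta$, and both new $v$-actions exceed $R/2$ at $t_1$. The new monomial does not Poisson commute with $F$.
\end{lem}

Note that the new modes have weight $O(\Omega\eta^{\sigma-1})$.

\begin{proof}
We use a quartet $u_p+u_q\leftrightarrow v_k+v_l$ with positive frequencies. It changes $F$, since it lowers both $u$-actions while raising both $v$-actions. Restrict to $I_p=I_q=R-J$ and $I_k=I_l=J$. With $\varphi$ the angle conjugate to $J$, the Hamiltonian of the quartet is
\[ J(R-J)(z+2g\cos\varphi)+R\delta J . \]
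Here $z$ is determined by the $C_{ij}$, and $\delta$ can be chosen freely through the new shifts.

At $p=q=1$ and $k,l=1\pm\vartheta$, where $\vartheta^2=(1-\alpha)/(3\alpha)<\frac19$, we compute
\begin{gather*}
2|g|=\frac{4\sqrt{1-\vartheta^2}}{3\alpha}>1,\\
z=-\frac{8\vartheta^2}{3\alpha(4-9\vartheta^2)}+\frac1{2(4-\alpha)}+(1-\vartheta^2)\Big(\frac13-\frac1{4\alpha-1-4\vartheta^2(1-\alpha)}\Big).
\end{gather*}
Each of the three terms of $z$ has modulus less than $\frac15$. Fix a nearby shape with $p\ne q$ and $|z|<2|g|$, and scale it by $\eta$. Choose $\varphi_*$ with $z+2g\cos\varphi_*=0$ and $\lambda:=2g\sin\varphi_*>0$.

Up to a change of the old shifts, the interaction with the old modes is $(J/R)\sum f_iI_i$, where $f_i=R(C_{ik}+C_{il}-C_{ip}-C_{iq})$. Define $R$ by $2R(k+l)=(1-\alpha)\Omega$. The formulas for $C$ show that $\sum f_iI_i\to\Omega F$ as $\eta\to0$. With $\xi=\log\frac J{R-J}$ and the time $t'=Rt$, the new variables satisfy
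\[ \xi'=2g\sin\varphi,\qquad\varphi'=-\tanh(\xi/2)(z+2g\cos\varphi)+\delta+R^{-2}e,\qquad e=\sum f_iI_i . \]

First regard $e$ as a given bounded continuous function, constant after $t_1$, and impose $\xi(0)=0$. For $e=\delta=0$ we have the solution $\varphi=\varphi_*$, $\xi=\lambda t'$. The linearization there is
\[ (\psi,\delta)\mapsto\psi'-\lambda\tanh(\lambda t'/2)\psi-\delta . \]
The homogeneous solution $\cosh^2(\lambda t'/2)$ grows at both ends, so this is an isomorphism from $C_b^1(\R)\times\R$ onto $C_b(\R)$. The implicit function theorem gives $\varphi-\varphi_*$ and $\delta$ of size $O(R^{-2})$, with Lipschitz constant $O(R^{-2})$ in $e$. Consequently $|J/R-\mathbf 1_{t>0}|\lesssim e^{-cR|t|}$.

Given this $J$, solve for the old modes by Lemma \ref{persist} on $(-\infty,-1]$, and then up to $t_1$. The result converges to the prescribed curve, and it defines a new function $e$. For large $R$, the map from the old $e$ to the new one is a contraction. Its fixed point is the required trajectory. The phases of the two new $u$-modes converge exponentially at $-\infty$, because their derivatives are linear in the $v$-actions.
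\end{proof}

\begin{lem}\label{step}
Take a trajectory on $(-\infty,0]$, and add a quartet to its forest so that the result is a forest. Assume that no monomial commutes with $F$. Assume also that some linear combination $\cN$ of $v$-actions commutes with the old monomials but not with the new one. Continue the trajectory on $[0,t_1]$, keeping only the new monomial in the last sum of \eqref{Ham} and adding $d\cN$ to $\cH$, for any $d\in\R$.

Then the actions of this curve are approximated arbitrarily well by those of a trajectory of the enlarged forest, with one more quartet of arbitrarily small weight as in Lemma \ref{switch}.
\end{lem}

\begin{proof}
Normalize $\cN$ so that $F-\cN$ commutes with the new monomial. Include all monomials, and add $(d-\Omega)\cN$ to the shifts, with $\Omega$ large. For $t<0$, pass to the frame rotating with this last term. Only the new monomial oscillates, at a frequency $\approx\Omega$. One averaging transformation reduces it to $O(\Omega^{-1})$. The transformation fixes the $u$-states, since the vector field of the monomial vanishes on them. So Lemma \ref{persist} gives a trajectory close to the old one in this frame.

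For $t>0$ add $\Omega F$. The fast part of the Hamiltonian is now $\Omega(F-\cN)$. As $\Omega\to\infty$, it averages out the old monomials and preserves the new one. Fix a large $\Omega$ and apply Lemma \ref{switch}.
\end{proof}

Suppose that, in Lemma \ref{step}, exactly one mode of the new quartet is empty at time zero. Let $J$ be its action, so that each of the four actions changes by $\pm J$. Choose $d$ to cancel the term of the Hamiltonian which is linear in $J$. Conservation of energy then gives
\begin{equation}\label{extent}
\dot J^2=4g^2I_1I_2I_3I_4-z^2J^4,\qquad |z|\lesssim\max|C_{ij}|,
\end{equation}
where the maximum is over the four modes. Let one mode, the \emph{pump}, have action $\approx R$, with both $R$ and $g^2R/z^2$ large. Then $J$ increases until a decreasing mode other than the pump is almost empty.

We obtain two operations on the three remaining actions. A \emph{fusion} takes $(1,1,0)$ close to $(0,0,1)$. A \emph{decay} takes $(\delta,0,1)$, with $\delta>0$ small, close to $(1,1,0)$. Neither depends on the phases, and both tolerate small errors in the actions equal to $1$.

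\subsection{The Cascade}

\begin{lem}\label{cascade}
There are trajectories for which $\cW(b(t_1))/\cW(b(-\infty))$ is arbitrarily small.
\end{lem}

\begin{proof}
Let $y\in(0,\frac12)$ solve $3y(1-y)=1-\alpha$. Put $\rho_1=(1+\gamma)y$ and $\rho_2=(1+\gamma)(1-y)$. Using $1/\alpha=1+3\gamma+3\gamma^2$, we find
\[ 1-\rho_1^4-\rho_2^4=\alpha^2(3\gamma^4+10\gamma^5+13\gamma^6+6\gamma^7+\gamma^8)>0 . \]
Hence $\varrho:=\rho_1^\sigma+\rho_2^\sigma<1$. We replace a mode $u_\kappa$ of action $1$ by the two modes $u_{\rho_1\kappa}$ and $u_{\rho_2\kappa}$, each of action $1$, in three steps:
\begin{align*}
\text{(i)}\quad& u_{y\gamma\kappa}+u_{(1-y)\gamma\kappa}+[v_\ell]\to v_{\gamma\kappa},\\
\text{(ii)}\quad& u_\kappa+v_{\gamma\kappa}+[u_q]\to v_{(1+\gamma)\kappa},\\
\text{(iii)}\quad& v_{(1+\gamma)\kappa}\to u_{\rho_1\kappa}+u_{\rho_2\kappa}+[v_{\ell'}].
\end{align*}
The bracketed modes are pumps of very low frequency, and the two $u$-modes in (i) are new modes of action $1$. When the pump frequencies vanish, the displayed frequencies are simple solutions of the resonance equations. For small pump frequencies we therefore obtain quartets with nearby frequencies, by solving first (ii) and then (i) and (iii).

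We check the condition on \eqref{extent}. In (i) we have $g^2\approx\ell$, since $G(p,0)=-1/((1-\alpha)p^2)$. Also $z=O(1)$, since $1/y$ and $1/(1-y)$ both exceed $1+\gamma$, which keeps us away from the poles of $C$. The same holds in (iii). A pump produced by Lemma \ref{switch} thus gives $g^2R/z^2\gtrsim\Omega$. In (ii), as $q\to0$,
\[ G(p,k)+G(q,k)\sim\frac1{3\alpha q\kappa}\Big(\frac1\gamma-\frac1{1+\gamma}\Big), \]
so $g^2\approx q^{-1}$. The singular denominators in $C$ vanish to first order in $q$, so $z=O(q^{-1})$. With $R=q^{-2}$ we get $g^2R/z^2\gtrsim q^{-1}$, while the pump has weight $q^{\sigma-2}\to0$.

Start from $u_1$ with action $1$, and repeat the replacement on a binary tree of depth $n$. We make the choices in the following order.

Fix $n$, the accuracy of the steps, and then small frequencies $q$. Create a separate $v$-pump for each step (i) and (iii) by repeated use of Lemma \ref{switch}. In each use, take $\Omega$ large, then $t_1$ so short that the earlier pumps barely change, and then $\eta$ so small that the weight is negligible. The remaining frequencies are now determined. By Lemma \ref{persist} we may perturb all frequencies to avoid the excluded ratios.

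Now carry out the steps one at a time with Lemma \ref{step}. Each quartet joins distinct components. It changes $F$, because the term of its pump dominates. For $\cN$ take the action of the new $v$-mode in (i) and (ii). In (iii) take the difference of the two $v$-actions in the quartet which created the pump.

The weight at $-\infty$ is at least $1$. The final weight is at most $\varrho^n$ plus an arbitrarily small error.
\end{proof}

\subsection{Proof of Proposition \ref{toy}}

The model is invariant under $b(t)\mapsto rb(r^2t)$, $\mu\mapsto r^2\mu$, and under $b(t)\mapsto\bar b(t_1-t)$. So Lemma \ref{cascade} gives (a) with some shifts. By Lemma \ref{persist}, property (a) survives small changes of the shifts and frequencies, with the same $b^\infty$.

\smallskip\noindent\textbf{Step 1.} \emph{The shifts.} For each $v$-mode $i$, adjoin an isolated $u$-mode of frequency $p$ near $\kappa_i/\gamma$. The coefficient $C(u_p,v_{\kappa_i})$ has a simple pole there, while the coefficients for the other $v$-modes are bounded. So an action tending to zero produces any prescribed shift of mode $i$, with an effect tending to zero on everything else. In this way we supply the difference between the shifts we have and those in (b).

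\smallskip\noindent\textbf{Step 2.} \emph{Genericity.} It suffices to show that no forbidden resonance holds on an open set of parameters. For a triple without an opposite pair, the resonance function is a nonzero cubic form in the frequencies of the modes involved. This settles triples with one or two distinct modes.

Suppose three distinct modes do not lie in one quartet. Then one of them can be moved while the other two stay fixed. Either scale its component, or vary an end quartet of the smallest subtree joining the three which contains only one of them. The ratio of the other two is not constant, so the form does not vanish identically.

If the three modes lie in one quartet, the form is a nonzero factor times $Q$, with some signs changed. Written in any three of $p,q,k,l$, the irreducible form $Q$ has three nonzero mixed coefficients. So only an overall change of sign preserves its conic. Generic parameters therefore form an open dense set.

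\smallskip\noindent\textbf{Step 3.} \emph{Integer lines.} We show that (c) holds for a dense set of parameters. Let $(\cdot,\cdot)$ be the bilinear form of $Q$. Rational points are dense on the conic. Let $\mathbf e$ be an integer zero of $Q$, and let $\mathbf f$ be an integer vector with $(\mathbf e,\mathbf f)=0\ne(\mathbf f,\mathbf f)$. The Eichler transformation
\[ E_t\mathbf x=\mathbf x+t(\mathbf x,\mathbf e)\mathbf f-t(\mathbf x,\mathbf f)\mathbf e-\tfrac12t^2(\mathbf f,\mathbf f)(\mathbf x,\mathbf e)\mathbf e \]
preserves $Q$. For sufficiently divisible $t$, it is integral and congruent to the identity modulo any given integer. For every nonzero $\mathbf n$ with $Q(\mathbf n)=0$, the projective direction of $E_t\mathbf n$ tends to that of $\mathbf e$ as $t\to\infty$. Applying $E_t$ to $N\mathbf n^0+\boldsymbol\beta^0$ thus approximates the first quartet of any component.

Add the other quartets of the component one at a time, each sharing one mode with an earlier quartet. Let that earlier quartet lie on the line $N\mathbf n+\boldsymbol\beta$. By the symmetries of $Q$, we may suppose that the shared mode occupies the same slot $i$, with the same sign, in both. Place the new quartet on $N'E_t\mathbf n+E_t\boldsymbol\beta$, with $E_t\equiv I$ modulo $n_i$ and with direction close to the desired one. Its $i$th coordinate equals $n_iN+\beta_i$ when $N=jN'+j'$, for certain integers $j\ne0$ and $j'$. Replace $N'$ by $-N'$ if needed so that $j>0$, and reparametrize the earlier modes by $N'$.

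Finally, replace $N$ by a suitable multiple in each component to approximate the relative scales. \qed

\section{Proof of Proposition \ref{transfer}}\label{transferproof}

\subsection{The Equations}

Apply Proposition \ref{toy} with $\epsilon^2/4$ and $K^2$ in place of $\epsilon$ and $K$. Take $A=A_5(U)$ if $s=2$, and $A=0$ otherwise. All constants may now depend on $U$ and on the model, but not on $N$. We call the $\pm k_i$ \emph{model frequencies}.

Consider an exact four-wave resonance containing two model frequencies which are not opposite. If it has type $vvvv$, or if $p+q=0$ in \eqref{four}, all four frequencies are model frequencies. Otherwise the other two solve a quadratic equation whose discriminant is a polynomial in $N$ of degree at most two. By \eqref{Hilbert}, after discarding a set of $N$ of density zero, all integer solutions are affine in $N$ with rational coefficients. Replacing $N$ by a multiple makes the slopes integers. So all these resonances lie in a fixed finite set $\cS$ of frequencies $nN+\beta$, each with its type. We include the model frequencies in $\cS$.

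Let $\gamma\in\Q(\sqrt\Delta)$, with $\Delta$ a positive integer. We also require
\begin{equation}\label{dio}
\operatorname{dist}\big((nN+j)\sqrt\Delta,\Z\big)\ge c_0(|n|+|j|)^{-4}\qquad\text{if }n\ne0,\ |n|+|j|\le N^{1/10}.
\end{equation}
For $N\in[X,2X]$, the points $nN\sqrt\Delta$ are $c/(|n|X)$-separated modulo one. So \eqref{dio} fails for only $O(c_0X+X^{1/5})$ of these $N$. For small $c_0$, infinitely many $N$ meet all our requirements.

Put $a=(hN)^{-s-1/2}$ and
\[ U_N'=U_N+2a\sum_i\sqrt{k_i}\operatorname{Re}(b_i^\infty e^{ik_ix}). \]
Here $U_N$ is obtained from $U$ by changing $|U_1|$ so that $A_3(U_N')=0$. Thus
\[ U_N-U=O(a^2N^3)=O(N^{-3/2}). \]
By Proposition \ref{dense}, a further change of size $N^{-10}$ makes $U_N'$ regular. This adds a constant $O(N^{-7})$ to the $u$-amplitudes of $b$. It contributes $o(1)$ to every estimate below, and we suppress it.

Apply Proposition \ref{reduce} with $\tilde U=U_N$. By \eqref{A3} and Proposition \ref{toy}(b),
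\begin{equation}\label{shift}
a^{-2}\lambda_{k_i}\to\mu_i\qquad\text{for each $v$-mode }i .
\end{equation}

Fix $\chi$ with $(2s+1)/6<\chi<s-1$, and put $K_N=N^\chi$. The range $\frac74<s\le2$ makes this possible and gives
\begin{equation}\label{KN}
K_N^{-3}=o(a),\qquad aK_N^{5/2}=o(1).
\end{equation}
A $v$-frequency $k$ is \emph{low} if $|k|\le K_N$. We never call a $u$-frequency low, and we remove the low frequencies from $\cS$. Put $w_k=a^{-1}\lb k\rb^{-5/2}$ for low $k$, and $w_k=1$ otherwise. For $|k|>K_0$ we have $|\lambda_k|\approx|k|^{-5}$ if $k$ is low, and $\lambda_k=O(a)$ if it is not.

Let $\tau=a^2t$. We seek a solution of the form
\begin{align*}
u&=U_N(t)+\sum_{k,D}\sqrt{|k|}\,Z^u_{k,D}(\tau)e^{i(kx+(k^3+D)t)},\\
v&=T(t)\sum_{k,D}\sqrt{|k|}\,Z^v_{k,D}(\tau)e^{i(kx+(\omega(k)+D)t)},
\end{align*}
where $k\ne0$ and $D\in(2\pi/T_0)\Z$. It suffices to solve
\[ (a^2\p_\tau+iD-H)Z=\cR Z+\cB(Z,Z). \]
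Here $H$ and $\cR$ act on the $v$-components, and the symmetric bilinear map $\cB$ represents the quadratic terms. Write $Z=ay$ for $D=0$ and $Z=a^2y'$ for $D\ne0$. With subscripts $0$ and $1$ for these two kinds of output, the system is
\begin{align}
(\p_\tau-a^{-2}H)y&=a^{-2}\cR_0(y+ay')+a^{-1}\cB_0(y+ay',y+ay'),\label{res}\\
(a^2\p_\tau+iD-H)y'&=a^{-1}\cR_1(y+ay')+\cB_1(y+ay',y+ay').\label{nonres}
\end{align}
Let $y^0$ be the model solution placed at the model frequencies, and let $y^\infty$ be its limit.

\subsection{Estimates of the Coefficients}

Each term of $\cB$ involves a $u$-frequency $p$ and two $v$-frequencies $k,l$, the output being counted with the opposite sign. It also involves a harmonic $(j,\varpi)$ coming from $T^{\pm1}$, with $p+k+l=j$. We call such a term a \emph{vertex}. Its phase
\[ \Phi=p^3+\omega(k)+\omega(l)+\varpi \]
is a signed sum of the three values of $D$. Put
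\[ J=\lb j\rb+|\varpi|,\qquad K_*=\max(|p|,|k|,|l|),\qquad
\fe=\begin{cases}|pkl|/\lb\Phi\rb,&k+l\ne0,\\1,&k+l=0.\end{cases} \]

The \emph{principal} vertices are those obtained with $T=I$. They have $j=\varpi=0$ and size $\approx\sqrt{|pkl|}$. By Proposition \ref{reduce}(a) and (c), the others are bounded by
\begin{equation}\label{vertex}
C_\Lambda\,(\fe\lb\Phi\rb)^{1/2}\min(|k|,|l|)^{-1}\,e^{-\Lambda|j|}J^{-n}
\end{equation}
for every $\Lambda$, with $n$ as large as we wish. If $k+l=\Phi=0$, the bound is $C_\Lambda|k|^{-3}e^{-\Lambda|j|}J^{-n}$. We leave the rapidly decaying factors $e^{-\Lambda|j|}J^{-n}$ implicit from now on.

Define
\[ \iota(k)=\min\{1+|n|+|j|:k=nN+j\},\qquad|k|_N=\operatorname{dist}(k,N\Z). \]
Both are subadditive, and both are bounded on $\cS$. We call $\iota(k)$ the \emph{index} of $k$.

\begin{lem}\label{div}
Let $k',k''$ be two of the three frequencies of a vertex, and let $\iota\ge\iota(k')+J$. Then $\fe\lesssim\iota^CN$. If $|k''|_N\le cN/\iota$, then $\fe\lesssim\iota^C$. If $\Phi=0$ and $k+l\ne0$, then $K_*\lesssim\iota^C$.
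\end{lem}

\begin{proof}
We may assume $k+l\ne0$ and $K_*\ge C_0\iota^{C_0}$ with $C_0$ large, since otherwise the claims are trivial. We have $|p|\lesssim J|k+l|$ and
\[ \Phi=-(k+l)\big((1-\alpha)(k+l)^2+3\alpha kl+O(J^3K_*)\big). \]
Up to the same error, the quadratic form is a nonzero multiple of $(k''-\rho k')(k''-\bar\rho k')$. Here $\rho,\bar\rho$ are conjugate irrationals in $\Q(\sqrt\Delta)$, from a fixed finite list. Let $\delta=|k''-\rho k'|$ be the smaller factor. The larger one is $\gtrsim K_*$. Therefore
\begin{equation}\label{far}
|\Phi|\gtrsim|k+l|K_*\delta\quad\text{and}\quad\fe\lesssim\frac{J|kl|}{K_*\delta}\qquad\text{if }\delta\ge CJ^3 .
\end{equation}

If $|k'|\le cK_*$, then $\delta\gtrsim K_*$ and we are done. Otherwise write $k'=nN+j'$ with $|n|+|j'|\le\iota$. Then $n\ne0$, $K_*\lesssim N\iota$, and $\iota\lesssim N^{1/(C_0-1)}$. If $\delta<CJ^3$, Taylor expansion about the resonant ray gives
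\[ \Phi=c'(k')^2(k''-\rho k'-\rho'j)+O(J^9K_*), \]
with fixed $c'\ne0$ and $\rho'\in\Q(\sqrt\Delta)$. By \eqref{dio}, $|\Phi|\gtrsim K_*^2\iota^{-4}$. Together with \eqref{far}, this proves the first and third claims.

Finally, $\operatorname{dist}(\rho n,\Z)\gtrsim1/\iota$. So $|k''|_N\le cN/\iota$ implies $\delta\gtrsim N/\iota$, and \eqref{far} gives the second claim.
\end{proof}

Eliminating $y'$ will produce the cubic map
\[ \cC(y)=2\cB_0\big(y,(iD-H)^{-1}\cB_1(y,y)\big). \]
Each of its terms has two vertices with the same $|\Phi|=|D|$, so its coefficient is $O(\sqrt{\fe\fe'})$. Let $k$ be its output. Let $\iota$ be the sum of $J$, $J'$ and the two smallest input indices. Each vertex has a frequency of index at most $\iota$, and all five frequencies are within $|k|_N+C\iota$ of $N\Z$. By Lemma \ref{div}, either $\fe,\fe'\lesssim\iota^C$, or else $N\lesssim\iota|k|_N+\iota^2$ and $\fe,\fe'\lesssim\iota^CN$. Since $\chi<1$, in both cases
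\begin{equation}\label{cubic}
\sqrt{\fe\fe'}\lesssim\iota^C\,\fl(k),\qquad
\fl(k):=\begin{cases}1,&|k|_N\le K_N,\\ |k|_N,&|k|_N>K_N.\end{cases}
\end{equation}

A term of $\cC$ is \emph{principal} if both vertices are principal and none of its five frequencies is low. In these terms we replace $(iD-H)^{-1}$ by $(iD)^{-1}$. The error is $O(\iota^CaN)$, and we count it as non-principal.

Principal terms are exact four-wave resonances. By genericity and Proposition \ref{toy}(c), those with three model inputs converge to the cubic terms of the model. By the definition of $\cS$, the principal part of $a^{-2}H+D\cC(y^0)$ is a direct sum of three pieces:
\begin{enumerate}[(I)]
\item $a^{-2}H$ on the low frequencies;
\item a matrix $\mathcal M_N(\tau)$ on $\cS$;
\item multiplication by $i(S_k+\tilde S_k(\tau))$ at every other frequency.
\end{enumerate}
In (II) the entries are quadratic polynomials in $b(\tau),\bar b(\tau)$, with coefficients bounded by \eqref{cubic}. Passing to a subsequence, we have $\mathcal M_N\to\mathcal M$. In (III), $S_k$ is the value at $\tau=\infty$. It is real and $O(a^{-1})$, and $|\tilde S_k|\lesssim\fl(k)|b(\tau)-b^\infty|$. We set $S_k=0$ in cases (I) and (II).

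\begin{lem}\label{small}
Consider a non-principal term of $\cC$ with two model inputs. Multiply it by $w^{-1}$ for its third input and by $w^{-1}$ for its output $k$. The result is $o(1)\iota^C\fl(k)$. If both model inputs lie in the support of $y^\infty$, it is $o(1)\iota^C(1+|S_k|)$.
\end{lem}

\begin{proof}
A low input or output contributes $w^{-1}=o(1)$, by \eqref{KN}. If the intermediate frequency is low, a vertex with a model input has $\fe\lesssim J^CK_N/N$, by \eqref{far}. If no frequency is low, \eqref{vertex} gains a factor $K_N^{-1}$. This proves the first claim.

For the second, each vertex has a $u$-frequency $\pm k_i$ with $b_i^\infty\ne0$. We may assume that $\iota$ is less than a small power of $N$. Fix a small $\delta>0$.

Suppose $|k|$ is at distance at least $\delta N$ from all the points $\gamma k_i$ and $(1+\gamma)k_i$ with $b_i^\infty\neq0$. Then \eqref{far} gives $|\Phi|\gtrsim_\delta NK_*^2$, so $\fe,\fe'\lesssim_\delta1$. The gains above make the term $o(1)$.

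Suppose instead that $|k|$ is within $\delta N$ of one of these points. Since $\gamma$ is irrational, all five frequencies are $\approx N$. By \eqref{vertex} and \eqref{cubic}, the term is $O(\iota^C)$. On the other hand, these points are $cN$-separated, so exactly one summand of $S_k$, of the form \eqref{lam2}, is near its pole. Thus $|S_k|\gtrsim1/\delta$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The Linear Problem in a Sector}

Let $\Sigma=\{|\arg\tau|\le\theta\}$ and $r=\operatorname{Re}\tau$. The model solution lies on the analytic stable manifold of $b^\infty$, where the flow also contracts in complex time directions close to the real axis. So, for small $\theta$ and $\nu$, the function $y^0$ extends holomorphically to $\Sigma$, with $|y^0-y^\infty|\lesssim e^{-\nu r}$. Choose $\theta,\nu$ so that the closed rays $\arg\zeta=\pm(\frac\pi2-\theta)$ contain no eigenvalue of $-\mathcal M(\infty)-\nu$ or of any $iD-B$.

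With large constants $L$ and $\Lambda$, define
\[ W_k(\tau)=\exp\big(\nu r+\Lambda(1-e^{-\nu r})(1+|k|_N)\big),\qquad
\nn f=\sum\iota(k)^L\sup_\Sigma W_k|f_{k,D}| , \]
where the sum is over all components. Put $d_k=w_k$ for low $k$, and $d_k=1+|S_k|+e^{-\nu r}\fl(k)$ otherwise. For families of functions continuous on $\Sigma$ and holomorphic inside, we use the norms
\[ \|y\|_{\mathcal Y}=\nn{wy}+a\nn{\p_\tau y},\qquad\|f\|_{\mathcal F}=\nn{f/d},\qquad\|y'\|_\pm=\nn{\lb D\rb^{\pm1/2}y'} . \]
We choose $L$ large in terms of $\chi$ and the exponents $C$ above. We then take the order $n$ in \eqref{vertex} much larger than $L$.

If $k=k'+k''+j$, then
\begin{equation}\label{prod}
W_k\le e^{-\nu r}e^{\Lambda|j|}W_{k'}W_{k''},\qquad
\iota(k)\lesssim\frac{\lb j\rb\,\iota(k')\iota(k'')}{\min(\iota(k'),\iota(k''))}.
\end{equation}
So a coefficient bound gives the corresponding multilinear bound, and the powers of $\iota$ are absorbed. A product of two decaying factors gains $e^{-\nu r}$. The constant $y^\infty$ is also allowed as a factor, without this gain, since its frequencies have bounded index. Note that $\cB(y^\infty,y^\infty)=0$ and $\cR y^\infty=0$.

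\begin{lem}\label{inverse}
For large $\Lambda$, and then large $N$, the operators
\[ a^2\p_\tau+iD-H\quad(D\ne0)\qquad\text{and}\qquad\p_\tau-a^{-2}H-D\cC(y^0) \]
have right inverses bounded uniformly in $N$. The first maps $\|\cdot\|_-$ to $\|\cdot\|_+$, and the second maps $\mathcal F$ to $\mathcal Y$.
\end{lem}

\begin{proof}
Consider $(\p_\tau+\zeta)z=f$, with $\zeta$ at distance $\gtrsim|\zeta|$ from the two rays. If $|\arg\zeta|>\frac\pi2-\theta$, take
\[ z(\tau)=-\int_\tau^{\tau+e^{\pm i\theta}\infty}e^{\zeta(\tau'-\tau)}f(\tau')\,d\tau', \]
with the sign chosen so that $\operatorname{Re}(\zeta e^{\pm i\theta})\le-c|\zeta|$. Since $W_k$ increases along the path, this inverse has norm $O(|\zeta|^{-1})$ for every $k$. This covers all nonzero imaginary $\zeta$.

If $|\arg\zeta|<\frac\pi2-\theta$, integrate along the segment from $0$ to $\tau$. The same bound holds when $|k|_N$ is bounded and $|\zeta|$ is large. Putting $B$ in Jordan form, we obtain the first assertion. We also obtain an inverse on (I) with gain $w_k^{-2}$, as required.

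On (II) we have $W_k\approx e^{\nu r}$. The same formulas, applied to $e^{\nu\tau}z$, give a right inverse of $\p_\tau-\mathcal M(\infty)$. By perturbation we obtain one for $\p_\tau-\mathcal M(\tau)$ on $\tau_1+\Sigma$, with $\tau_1$ large. We extend the solution to $\Sigma$ along horizontal segments of length at most $\tau_1$. The difference $\mathcal M_N-\mathcal M$ is a small perturbation.

On (III), integrate from infinity along the ray on which $S_k$ gives decay. Now $|\tilde S_k|\le C\fl(k)e^{-\nu r}$, with $C$ independent of $\Lambda$. Including the ratio of the weights, the kernel is bounded by
\[ \exp\Big(-\int\big[\,|S_k|\sin\theta+\nu\cos\theta+\big(\Lambda\nu\cos\theta\,(1+|k|_N)-C\fl(k)\big)e^{-\nu r}\big]\,|d\tau|\Big). \]
For large $\Lambda$ this is at most $\exp(-c\int d_k\,|d\tau|)$. Hence $\sup W_k|z_k|\lesssim\sup W_k|f_k|/d_k$.

In all three cases the equation bounds $a\nn{\p_\tau z}$, because $ad_k\lesssim1$ and $a^{-1}H$ is $O(w_k)$ at frequency $k$. Finally, by Lemma \ref{small} and \eqref{prod}, the non-principal part of $D\cC(y^0)$ has norm $o(1)$ from $\mathcal Y$ to $\mathcal F$. A Neumann series completes the proof.
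\end{proof}

The equations are invariant under $Z_{k,D}(\tau)\mapsto\overline{Z_{-k,-D}(\bar\tau)}$. We average the right inverses with their conjugates under this map. The solutions below are then real for real $t$.

\subsection{The Nonlinear Problem}

Let $y=y^0+z$ with $\|z\|_{\mathcal Y}\le1$. Since $\lb\Phi\rb$ is bounded by a constant times the product of the three $\lb D\rb$, Lemma \ref{div} gives
\begin{equation}\label{bil}
\|\cB(f,g)\|_-\lesssim N^{1/2}\|f\|_+\|g\|_+ .
\end{equation}
On $v$-frequencies we have $a^{-1}\lesssim w_k\lb k\rb^3$. Since $\cR$ is smoothing, each factor $a^{-1}$ in front of $\cR$ in \eqref{res} and \eqref{nonres} is absorbed by the weight $w$ of an input or output with $D=0$. So all the linear maps involving $\cR$ have norm $O(N^{-3/2})$.

Substitute $y'=(iD-H)^{-1}\cB_1(y,y)+y''$ in \eqref{nonres}. The first summand is $O(N^{1/2})$ in $\|\cdot\|_+$, and its image under $a^2\p_\tau$ is $O(aN^{1/2})$. By Lemma \ref{inverse}, \eqref{bil} and the contraction principle, there is a solution with
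\[ \|y''\|_+\lesssim aN+N^{-1}\lesssim N^{-1}, \]
depending holomorphically on $z$. Equation \eqref{res} becomes
\begin{equation}\label{reduced}
(\p_\tau-a^{-2}H)y=\cC(y)+a^{-1}\cB_0(y,y)+O_{\mathcal F}\big(N^{-1/2}+aN^{3/2}\big).
\end{equation}
The last term is $o(1)$. So is $a^{-1}\cB_0(y,y)$, whose vertices have $\Phi=0$, as we now check.

\smallskip\noindent\textbf{Case 1.} $k+l=0$.
The coefficient is $O(a^{-1}|k|^{-3})$. If $k$ is not low, this is $o(1)$ by \eqref{KN}. If $k$ is low, the norms supply $w_k^{-2}$, and we get $O(aK_N^2)=o(1)$.

\smallskip\noindent\textbf{Case 2.} $k+l\ne0$.
By Lemma \ref{div}, $K_*\lesssim\iota^C$, where $\iota$ is $J$ plus the smaller input index. If $k$ and $l$ are both low, their weights reduce the coefficient to $O(a\iota^C)$. Otherwise $\iota^C\gtrsim K_N$, and the factor $\iota^{-L}$ from \eqref{vertex} and \eqref{prod} makes the term $o(1)$.

\smallskip
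By \eqref{shift}, the convergence of the principal terms, and Lemma \ref{small},
\[ \|(\p_\tau-a^{-2}H)y^0-\cC(y^0)\|_{\mathcal F}\to0 . \]
Here every term contains a decaying $v$-amplitude, and its output has index $O(\iota)$. By \eqref{cubic} and \eqref{prod}, the part of $\cC(y^0+z)$ which is at least quadratic in $z$ is $O(\|z\|_{\mathcal Y}^2)$ in $\mathcal F$. Hence \eqref{reduced} has the form
\[ \big(\p_\tau-a^{-2}H-D\cC(y^0)\big)z=o(1)+O(\|z\|_{\mathcal Y}^2)\qquad\text{in }\mathcal F . \]
The right side is holomorphic in $z$, so Cauchy's inequality gives the matching Lipschitz bounds. Lemma \ref{inverse} and the contraction principle give a solution with $\|z\|_{\mathcal Y}\to0$.

Since $|k|\le N\iota(k)$ and $L$ is large, the series for $u$ and $v$ converge absolutely with many spatial derivatives. They define a real classical solution of \eqref{MBm} for $t\ge0$. The weight $e^{\nu r}$ shows that it is attached to $U_N'$.

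Write this solution as $(U(t),0)+\eta_N(t)$. We have $a|k|^{s+1/2}\lesssim\iota(k)^L$ and $a\|y'\|_+\to0$, and $T-I$ has order $-1$. It follows that, uniformly in $t\ge0$,
\[ \|\eta_N(t)\|_s^2=2\,\cW\big(b(a^2t)\big)+o(1),\qquad\|\eta_N(t)\|_1=o(1). \]
In particular $\|U_N'-U\|_s^2\to2\cW(b^\infty)>K^2$. Choose $\tau_0>0$ with $\cW(b)<\epsilon^2/4$ on $[0,\tau_0]$, and put $t_N=\tau_0a^{-2}$. This proves Proposition \ref{transfer}. \qed

\end{document}
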